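\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[lmargin=3cm,rmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The invariant measure of $q$-PushASEP with a wall\\ and the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $q\in[0,1)$ we identify the invariant measure of $q$-PushASEP with a wall, which may be sticky or repelling, as the law of a vector of $q$-deformed point-to-line last passage times. For a neutral wall the distribution of the top particle is given by an integral over the symplectic group, or equivalently by a Schur measure with two free boundaries. We then prove that, for every $q$ and every such wall, the stationary top particle converges to the Airy$_1$ process in finite-dimensional distributions. For $q=0$ and a neutral wall, the identity in law is a theorem of FitzGerald and the Airy$_1$ limit was predicted by him.
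\end{abstract}

\paragraph{2020 Mathematics Subject Classification.} 60K35, 82B23, 05E05, 60B20

\section{Introduction}

Many solvable models in the Kardar--Parisi--Zhang (KPZ) class belong to families indexed by $q\in[0,1)$ which are determinantal only at $q=0$. With narrow-wedge initial data such families can be studied through $q$-Whittaker functions \cite{BC,IMS,MP}. Much less exact information is available for flat initial data once $q>0$.

At $q=0$, FitzGerald \cite{F} found a link between flat initial data and a particle system in equilibrium: the invariant measure of PushASEP with a wall is the law of a vector of point-to-line last passage times. He also predicted that the stationary top particle converges to the Airy$_1$ process. In this paper we prove both statements for all $q\in[0,1)$ and for a one-parameter family of walls.

The particle system is the $q$-PushASEP of Corwin and Petrov \cite{CP}, to which we add a wall. Fix $q\in[0,1)$, rates $v_1,\dots,v_n\in(0,1)$ and $c>-\min_i v_i$. The chain $(Y_1(t),\dots,Y_n(t))$ lives on the integer vectors $0\le y_1\le\dots\le y_n$. With the conventions $y_0=0$ and $0^0=1$, it moves as follows.
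\begin{itemize}
\item Particle $i$ jumps one step to the left at rate $v_i^{-1}(1-q^{y_i-y_{i-1}})$.
\item Particle $i\ge2$ jumps one step to the right at rate $v_i$, and particle $1$ at rate $v_1+cq^{y_1}$.
\item Whenever particle $i$ moves to the right, it pushes particle $i+1$ one step with probability $q^{y_{i+1}-y_i}$, computed before the move. A pushed particle may push in turn.
\end{itemize}
The wall is sticky for $c<0$, neutral for $c=0$ and repelling for $c>0$. The chain is irreducible and has bounded rates.

To define the last passage times, write $(z;q)_k=\prod_{l=0}^{k-1}(1-zq^l)$ and $(q)_k=(q;q)_k$, and let $\qbin{a}{k}$ be the $q$-binomial coefficient. The \emph{$q$-geometric} law with parameter $z$ gives mass $(z;q)_\infty z^k/(q)_k$ to $k\ge0$. Take independent weights $w_{ij}$, $1\le i\le j\le n$, where $w_{ij}$ is $q$-geometric with parameter $v_iv_j$ for $i<j$, and
\begin{equation}\label{diag}
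\PP(w_{ii}=k)=\frac{(v_i^2;q)_\infty}{(-cv_i;q)_\infty}\,\frac{(-c/v_i;q)_k}{(q)_k}\,v_i^{2k}.
\end{equation}
For integers $a,b\ge0$ let $\kappa(a,b)$ have the $q$-hypergeometric law
\begin{equation}\label{kappa}
\PP(\kappa(a,b)=k)=q^{(a-k)(b-k)}\qbin{a}{k}\qbin{b}{k}(q)_k,\qquad 0\le k\le\min(a,b).
\end{equation}
Put $G_{ij}=0$ for $i>j$. For $i\le j$, in order of increasing $j-i$, set
\begin{equation}\label{rule}
G_{ij}=A+B-C-\kappa(A-C,B-C)+w_{ij},\qquad (A,B,C)=(G_{i,j-1},G_{i+1,j},G_{i+1,j-1}),
\end{equation}
with a fresh sample of $\kappa$ each time. This is the update rule of the geometric $q$-PushTASEP of Matveev and Petrov \cite{MP}, run from a flat line. Always $G_{ij}\ge\max(A,B)+w_{ij}$. When $q=0$ there is equality, and $G_{ij}$ is the usual last passage time from $(i,j)$ to the diagonal.

\begin{theorem}\label{thm1}
Let $q\in[0,1)$, $v_1,\dots,v_n\in(0,1)$ and $c>-\min_iv_i$. Then $q$-PushASEP with a wall has a unique invariant probability measure. If $(Y_1^*,\dots,Y_n^*)$ has this law, then
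\[
(Y_1^*,Y_2^*,\dots,Y_n^*)\stackrel{d}{=}(G_{11},G_{12},\dots,G_{1n}).
\]
\end{theorem}

The case $q=c=0$ is the main theorem of \cite{F}, where our $G_{ij}$ is written $G(i,n+1-j)$. We prove Theorem \ref{thm1} in Section \ref{sec2} from a Yang--Baxter equation and a reflection equation. This supplies an algebraic explanation of the kind asked for in \cite{F}: the wall and the flat initial condition are the two boundary terms of one reflection equation.

Our second result, proved in Section \ref{sec3}, is the law of the top particle. Let $Z=\prod_{i\le j}(v_iv_j;q)_\infty^{-1}$.

\begin{theorem}\label{thm2}
Let $c=0$, and let $\chi$ be $q$-geometric with parameter $q$ and independent of $Y_n^*$. For every integer $\eta\ge0$,
\[
\PP(Y_n^*+\chi\le\eta)=\frac{(q)_\infty}{Z}\,\EE_{Sp(2\eta)}\Bigg[\frac{\prod_{i,k}(1+v_iz_k)}{\prod_{k<l}(1-qz_kz_l)}\Bigg]
=\frac{(q)_\infty}{Z}\sum_{\lambda,\mu:\,\lambda_1\le\eta}q^{|\mu|}s_{2\lambda/2\mu}(v_1,\dots,v_n).
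\]
Here $z_1,\dots,z_{2\eta}$ are the eigenvalues of a Haar distributed element of the compact symplectic group, the sum is over pairs of partitions, and $2\lambda=(2\lambda_1,2\lambda_2,\dots)$.
\end{theorem}

For the scaling limit define
\begin{equation}\label{constants}
d_k=\frac{v_1^k+\dots+v_n^k}{1-q^k},\qquad \rho_n=\sum_{k\ge1}d_k,\qquad \sigma_n=\Big(\sum_{k\ge1}k^2d_k\Big)^{1/3}.
\end{equation}
We normalise the Airy$_1$ process $\mathcal A_1$ as in \cite{BF}, so that $\PP(\mathcal A_1(0)\le r)=F_{\rm GOE}(2r)$, see \cite{FS}.

\begin{theorem}\label{thm3}
Fix $q\in[0,1)$, $\epsilon>0$ and $c$. For each $n$ choose rates $v_1,\dots,v_n\in[\epsilon,1-\epsilon]$ with $c>-\min_iv_i$, and run $q$-PushASEP with a wall in stationarity. Then as $n\to\infty$,
\[
\Big(\frac{Y_n(\sigma_n^2s)-\rho_n}{\sigma_n}\Big)_{s\in\mathbb R}\longrightarrow(\mathcal A_1(s))_{s\in\mathbb R}
\]
in finite-dimensional distributions. In particular $\PP(G_{1n}\le\rho_n+\sigma_nr)\to F_{\rm GOE}(2r)$.
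\end{theorem}

For $q=c=0$ this follows from a multi-time Fredholm determinant, obtained in Section \ref{sec4}. For $q>0$ we have no multi-time formula. Instead, in Section \ref{sec5}, we place finitely many particles with rates close to $1$ above the system. Theorem \ref{thm2} shows that the limit law of the new top particle does not depend on $q$, and these one-point laws determine the limit of the process underneath. This way of identifying a process is due to Vir\'ag \cite{V}. We do not prove tightness in the uniform topology.

We close the introduction with earlier work. FitzGerald and Warren \cite{FW} proved Brownian versions of the identity of \cite{F}, including one for the log-gamma polymer. Rahman \cite{R} recently gave Fredholm determinants for the Brownian model at zero temperature, and Nteka \cite{N} studied $q$-deformed dynamics on symplectic patterns. The method of Section \ref{sec2} uses Sklyanin's double-row operators \cite{Sk} and the idea of an integrable initial state \cite{PPV}. See \cite{ANP,BCY} for other stationary measures obtained from local relations, and \cite{GK} for recent reflection equations at general spin. At $q=0$, Theorem \ref{thm2} is known from \cite{BR,BZ}. For $q>0$ it is a flat counterpart of the identities of Imamura, Mucciconi and Sasamoto \cite{IMS}, which concern the narrow-wedge and half-space geometries. Convergence to Airy$_1$ from flat data is known for PushASEP without a wall \cite{BF}, and for some non-determinantal models on the whole line \cite{ACH,V}. Those results do not cover the system considered here.

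\section{\texorpdfstring{$q$}{q}-PushASEP with a wall}\label{sec2}

\subsection{Two local relations}

In this subsection $0<q<1$. We identify kernels with operators on functions, and measures act on them from the left. On functions on $\ZZ_{\ge0}$ define
\[
Uf(a)=f(a+1),\qquad Df(a)=(1-q^a)f(a-1),\qquad Kf(a)=q^af(a).
\]
These satisfy $DU=1-K$, $UD=1-qK$, $UK=qKU$ and $KD=qDK$. A subscript indicates the variable on which an operator acts.

Let $R$ be the Markov kernel which sends $(a,b)$ to $(a-\kappa+w,\,b-\kappa+w)$, where $\kappa=\kappa(a,b)$ and $w$ is an independent $q$-geometric variable with parameter $z$. With $e(X)=\sum_kX^k/(q)_k$, formula \eqref{kappa} says that
\[
R=(z;q)_\infty\;e(D_aD_b)\;q^{ab}\;e(zU_aU_b).
\]
We use two matrices of operators, with rows and columns indexed by $\{0,1\}$:
\[
L(x)=\begin{pmatrix}1&xU_b\\ D_b&K_b+x\end{pmatrix},\qquad
\bar L(\theta)=K_a^{-1}\begin{pmatrix}1&-D_a\\ -\theta U_a&K_a+\theta\end{pmatrix}.
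\]
Kernels and measures multiply such matrices entry by entry. The symbol $\tr$ transposes the $2\times2$ matrix and leaves its entries unchanged.

\begin{lemma}\label{YB}
If $q\theta x=z$, then $\bar L(\theta)L(x)\,R=R\,L(x)\bar L(\theta)$.
\end{lemma}

\begin{proof}
The kernel $R$ preserves $a-b$, so it commutes with $K_a^{-1}K_b$. We also have
\begin{align}
(U_b-D_a)R&=K_aRU_b,\label{R1}\\
R(D_a-zU_b)&=D_aRK_b,\label{R2}\\
K_a^{-1}(1-D_aD_b)R&=R(1-zU_aU_b)K_a^{-1},\label{R3}
\end{align}
and the same with $a$ and $b$ exchanged. Indeed, $UD^k-q^kD^kU=(1-q^k)D^{k-1}$ gives $(U_b-D_a)e(D_aD_b)=e(qD_aD_b)U_b$. Then \eqref{R1} follows from $U_bq^{ab}=K_aq^{ab}U_b$ and $e(qD_aD_b)K_a=K_ae(D_aD_b)$. In the same way, $e(zU_aU_b)(D_a-zU_b)=D_ae(qzU_aU_b)$ and $q^{ab}D_a=D_aq^{ab}K_b$ give \eqref{R2}. For \eqref{R3}, use $(1-X)e(X)=e(qX)$ and move $K_a^{-1}$ through the factors of $R$.

The two matrix products are
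\begin{align*}
\bar LL&=K_a^{-1}\begin{pmatrix}1-D_aD_b&x(U_b-D_a)-D_aK_b\\ K_aD_b-\theta(U_a-D_b)&(K_a+\theta)(K_b+x)-\theta xU_aU_b\end{pmatrix},\\
L\bar L&=K_a^{-1}\begin{pmatrix}1-\theta xU_aU_b&xK_aU_b-(D_a-\theta xU_b)\\ (D_b-\theta xU_a)-\theta K_bU_a&(K_a+\theta)(K_b+x)-D_aD_b\end{pmatrix}.
\end{align*}
Since $\theta xK_a^{-1}U_a=zU_aK_a^{-1}$, the $(0,0)$ entry of the lemma is \eqref{R3}. Next,
\[
K_a^{-1}(D_a-\theta xU_b)=q^{-1}(D_a-zU_b)K_a^{-1},\qquad K_a^{-1}(D_b-\theta xU_a)=(D_b-zU_a)K_a^{-1}.
\]
So in each off-diagonal entry one of the two terms is matched by \eqref{R1} and the other by \eqref{R2}, with $a$ and $b$ exchanged for the $(1,0)$ entry.

In the $(1,1)$ entry discard $x+\theta K_a^{-1}K_b$, which commutes with $R$. By \eqref{R1} the left side becomes $K_bR+zR-zU_aRU_b$. By the exchanged form of \eqref{R2} the right side becomes $RK_b+zR-D_bRD_a$. These agree, because
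\begin{align*}
D_bRD_a-zU_aRU_b&=U_aR(D_a-zU_b)-K_bRU_aD_a\\
&=(1-qK_a)RK_b-K_bR(1-qK_a)=RK_b-K_bR.\qedhere
\end{align*}
\end{proof}

The second relation is the reflection equation. The matrix $\Omega$ will describe the wall, and the measure $\mu$ the flat line.

\begin{lemma}\label{RE}
Let $\mu$ be the law of $(a,b)=(w,w)$, where $w$ has the law \eqref{diag} with $v_i=v$. For $\beta>0$ put
\[
T(\beta)=L(\beta v)\,\bar L\Big(\frac{v}{q\beta}\Big),\qquad \Omega=\begin{pmatrix}0&1-c\beta\\ c\beta-q\beta^2&0\end{pmatrix}.
\]
Then $\mu\,T(\beta)^\tr\,\Omega\,T(1/\beta)=(1+\beta v)(1+v/\beta)\,\Omega\,\mu$.
\end{lemma}

\begin{proof}
Write $x=\beta v$ and $\theta=v/(q\beta)$. Replacing $\beta$ by $\tilde\beta=1/(q\beta)$ exchanges $x$ and $\theta$. As $\mu K_a=\mu K_b$, the formula for $L\bar L$ shows that $\mu T_{00}$ and $\mu T_{11}$ are symmetric in $x$ and $\theta$. From $(1-q^{k+1})\PP(w=k+1)=(v^2+cvq^k)\PP(w=k)$ we get
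\[
\mu K_a^{-1}D_a=\mu(\theta xK_a^{-1}+cv/q)U_b,\qquad \mu K_a^{-1}D_b=\mu(\theta xK_a^{-1}+cv/q)U_a.
\]
Hence $\mu T_{01}=(x-cv/q)\mu U_b$ and $\mu T_{10}=-(\theta-cv/q)\mu U_a$. It follows that
\[
\mu T(\beta)^\tr\Delta=\Delta\,\mu T(\tilde\beta)^\tr,\qquad \Delta=\frac{q\beta}{v}\operatorname{diag}(\theta-cv/q,\;x-cv/q).
\]
Now $\Omega=\Delta J$ with $J=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$, and direct multiplication gives
\[
L(x)^\tr JL(qx)=(1+qx)K_bJ,\qquad \bar L(\theta)^\tr J\bar L(\theta/q)=(1+\theta)K_a^{-1}J.
\]
Since $1/\beta=q\tilde\beta$, we obtain $T(\tilde\beta)^\tr JT(1/\beta)=(1+v/\beta)(1+\beta v)K_a^{-1}K_bJ$. Finally $\mu K_a^{-1}K_b=\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We use the gaps $b_i=y_i-y_{i-1}$ as coordinates, and write $U_i,D_i,K_i$ for the operators in $b_i$. Put $U_{n+1}=\Xi_{n+1}=1$ and $\Xi_i=D_i+K_i\Xi_{i+1}$. Thus $\Xi_i$ describes the effect on $b_i,\dots,b_n$ of a right step of particle $i-1$. The generator is $\mathcal L=\mathcal L_++\mathcal L_-+c\mathcal L_0$, where
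\[
\mathcal L_+=\sum_iv_i(U_i\Xi_{i+1}-1),\quad \mathcal L_-=\sum_iv_i^{-1}(D_iU_{i+1}-1+K_i),\quad \mathcal L_0=K_1(U_1\Xi_2-1).
\]
Let $\pi$ be the law of $(G_{1j}-G_{1,j-1})_{j=1}^n$. It suffices to show that $\pi\mathcal L=0$.

Every weight satisfies $w_{ij}\le G_{1n}$, so only finitely many weight arrays contribute to each value $\pi(b)$. Up to a factor not depending on $b$, this value is therefore a polynomial in $v_1,\dots,v_n,c$. Its coefficients are rational in $q$, with no pole in $[0,1)$. Each equation $(\pi\mathcal L)(b)=0$ involves finitely many such values. So we may assume that $c\ge0$ and $0<v_i<q<1$ for all $i$.

Introduce variables $(a_i,b_i)_{i=1}^n$ with initial law $\boldsymbol\mu=\mu_1\otimes\dots\otimes\mu_n$, where $\mu_i$ is the law of $(w_{ii},w_{ii})$. For $i<j$, in order of increasing $j-i$, apply $R$ with $z=v_iv_j$ to the pair $(a_i,b_j)$. Call the composite kernel $\mathbf R$. This procedure is \eqref{rule} written in increments: just after step $(i,j)$ we have $a_i=G_{ij}-G_{i+1,j}$ and $b_j=G_{ij}-G_{i,j-1}$. Hence $\pi$ is the $b$-marginal of $\boldsymbol\mu\mathbf R$.

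Let $L_i=L(\beta v_i)$ act on $b_i$ and let $\bar L_i=\bar L(v_i/(q\beta))$ act on $a_i$. Put
\[
\mathbf T(\beta)=L_1\bar L_1L_2\bar L_2\cdots L_n\bar L_n,\qquad \mathbf T'(\beta)=L_1\cdots L_n\,\bar L_1\cdots\bar L_n.
\]
By Lemma \ref{YB}, step $(i,j)$ exchanges the adjacent factors $\bar L_i$ and $L_j$. Therefore $\mathbf T(\beta)\mathbf R=\mathbf R\mathbf T'(\beta)$. Operators in different variables commute, so Lemma \ref{RE} applied for $i=1,\dots,n$ in turn gives
\[
\boldsymbol\mu\,\mathbf T(\beta)^\tr\Omega\,\mathbf T(1/\beta)=\Lambda\,\Omega\,\boldsymbol\mu,\qquad \Lambda=\prod_i(1+\beta v_i)(1+v_i/\beta).
\]
Multiplying on the right by $\mathbf R$ we obtain
\begin{equation}\label{doublerow}
\boldsymbol\mu\mathbf R\;\mathbf T'(\beta)^\tr\Omega\,\mathbf T'(1/\beta)=\Lambda\,\Omega\,\boldsymbol\mu\mathbf R.
\end{equation}
All sums here converge absolutely. Indeed, the entries of the double products are kernels of finite range and of size $O(q^{-2\sum a_i})$, step $(i,j)$ increases $\sum a_i$ by at most $w_{ij}$, and $\EE q^{-2w_{ij}}<\infty$ because $v_iv_j<q^2$.

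Add the four entries of \eqref{doublerow} and apply the result to a bounded function of $b$ alone. Each row sum of $\bar L_i$ fixes every function which does not depend on $a_i$, so the factors $\bar L_i$ disappear. With $P_j(\beta)=\prod_i(1+\beta v_i)^{-1}\sum_k(L_1\cdots L_n)_{jk}$, we are left with
\[
\pi\big[(1-c\beta)P_0(\beta)P_1(1/\beta)+(c\beta-q\beta^2)P_1(\beta)P_0(1/\beta)\big]=(1-q\beta^2)\pi.
\]
As $\beta\to0$, the definition of $L$ gives
\begin{gather*}
P_0(\beta)=1+\beta\mathcal L_++O(\beta^2),\qquad P_1(1/\beta)=1+\beta\mathcal L_-+O(\beta^2),\\
P_1(\beta)P_0(1/\beta)=\Xi_1U_1+O(\beta)=1+\mathcal L_0+O(\beta).
\end{gather*}
The coefficient of $\beta$ is the equation $\pi\mathcal L=0$. \qed

\section{Point-to-line last passage percolation}\label{sec3}

\subsection{Time reversal}

Set $w_{ij}=0$ for $i>j$. We run the growth on the square $\{1,\dots,n\}^2$ in the opposite direction, starting from the corner $(1,n)$. That is, $H_{0,j}=H_{i,n+1}=0$, and $H_{ij}$ is given by the right side of \eqref{rule} with $(A,B,C)=(H_{i-1,j},H_{i,j+1},H_{i-1,j+1})$.

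When $q=0$, reversing paths shows that $G_{1n}=H_{n1}$. For $q>0$ we use random matrices over a finite field, in the spirit of Karp and Thomas \cite{KT}.

\begin{lemma}\label{reversal}
Given the weights, $G_{1n}$ and $H_{n1}$ have the same law.
\end{lemma}

\begin{proof}
For fixed weights both laws are polynomial in $q$, so we may assume that $1/q$ is prime. Then \eqref{kappa} is the classical law of the rank of a uniform $a\times b$ matrix over $\mathbb F_{1/q}$.

Place $w_{ij}$ points in the cell $(i,j)$, and form a random square matrix $M$ indexed by all the points. The entry $M_{pp'}$, for $p$ in $(i,j)$ and $p'$ in $(i',j')$, is uniform on $\mathbb F_{1/q}$ if $i<i'$ and $j<j'$, and zero otherwise. The entries are independent. Let $M^{ij}$ be the principal submatrix on the cells $(i',j')$ with $i'\ge i$ and $j'\le j$. We claim that the coranks of the $M^{ij}$ follow the rule \eqref{rule}.

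Let $A,B,C$ be the coranks of $M^{i,j-1}$, $M^{i+1,j}$ and $N=M^{i+1,j-1}$. Suppose there are $r$ points in the cells $(i,j')$ with $j'<j$, and $r'$ points in the cells $(i',j)$ with $i'>i$. In $M^{ij}$ the former have zero columns, the latter have zero rows, and the points of $(i,j)$ have both. So $M^{ij}$ has the same rank as
\[
\begin{pmatrix}X&W\\ N&X'\end{pmatrix},
\]
where $X$ is part of $M^{i,j-1}$ and $X'$ is part of $M^{i+1,j}$. The $r\times r'$ block $W$ is uniform and independent of all submatrices met earlier in the recursion.

Reduce $N$ by row and column operations and clear with its pivots. What remains of $X$ and $X'$ has rank $r-(A-C)$ and $r'-(B-C)$ respectively. Clearing with these pivots too leaves an $(A-C)\times(B-C)$ block in the place of $W$. This block is uniform, since it is a surjective affine image of $W$ with coefficients depending only on $X,X',N$. If its rank is $\kappa$, then $M^{ij}$ has corank $A+B-C-\kappa+w_{ij}$. This proves the claim.

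Thus $G_{1n}$ has the law of the corank of $M$. The same argument from the opposite corner shows that $H_{n1}$ does too.
\end{proof}

We follow the growth of $H$ along lattice paths from $(0,1)$ to $(n,n+1)$. A step $(i-1,j)\to(i,j)$ is an \emph{ascent} with label $v_i$, and a step $(i,j)\to(i,j+1)$ is a \emph{descent} with label $v_j$. The initial path consists of $n$ descents and then $n$ ascents, and $H$ vanishes on it. Computing $H_{ij}$ replaces a descent and an ascent, with values $A,C,B$, by an ascent and a descent, with values $A,H_{ij},B$. Once all cells with $i\le j$ have been used, the path is the \emph{zigzag} $(0,1),(1,1),(1,2),(2,2),\dots,(n,n+1)$.

Fix $\eta\ge0$. For $x\le y$ put $\omega(x,y)=(q)_{\eta-x}/(q)_{\eta-y}$ if $y\le\eta$, and $\omega(x,y)=0$ otherwise. The $q$-Vandermonde identity $\sum_kq^{(a-k)(b-k)}\qbin ak\qbin{m-a}{b-k}=\qbin mb$, with $m=\eta-C$, gives
\begin{equation}\label{vandermonde}
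\EE\,\omega\big(A,\;A+B-C-\kappa(A-C,B-C)\big)=\omega(C,B)\qquad\text{for }C\le A\le\eta,\ C\le B.
\end{equation}

\begin{lemma}\label{martingale}
Let $\chi$ be an independent $q$-geometric variable with parameter $q$. Then
\[
\PP\big(H_{n1}+\chi\le\eta\;\big|\;(H_{ij})_{i\le j}\big)=\frac{(q)_\infty}{(q)_\eta}\prod_{k=1}^n\omega(H_{k-1,k},H_{kk}).
\]
\end{lemma}

\begin{proof}
Consider the product of $\omega$ over the ascents of the current path. It vanishes as soon as some value on the path exceeds $\eta$. The cells with $i>j$ have weight zero, so by \eqref{vandermonde} the product is a martingale while these cells are added. On the final path it telescopes to $\omega(0,H_{n1})$. Now use $\PP(\chi\le m)=(q)_\infty/(q)_m$.
\end{proof}

One consequence is that $c$ has little effect on the top particle.

\begin{lemma}\label{removec}
Fix $q$ and $c$, and choose any admissible rates for each $n$. The variables $G_{1n}$ with wall parameters $c$ and $0$ can be coupled so that they differ by $O(\log^2n)$ with probability tending to one.
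\end{lemma}

\begin{proof}
If $\eta=\max_kH_{kk}+r$, the right side in Lemma \ref{martingale} is at least $(q^{r+1};q)_\infty^{n+1}$. Hence $0\le H_{n1}-\max_kH_{kk}\le\log^2n$ with probability tending to one. The variables $H_{kk}-w_{kk}$ do not involve the diagonal weights. By Lemma \ref{reversal} it remains to couple those weights. We have
\[
\EE s^{w_{kk}}=\frac{(v_k^2;q)_\infty}{(v_k^2s;q)_\infty}\cdot\frac{(-cv_ks;q)_\infty}{(-cv_k;q)_\infty}.
\]
For $c\ge0$ the second factor is the generating function of a sum of independent Bernoulli variables with bounded total mean. For $-1<c<0$ its reciprocal is the generating function of a $q$-geometric variable with parameter at most $|c|$. In both cases the two diagonal weights can be coupled so that their difference has an exponential tail, uniformly in $v_k$. A union bound completes the proof.
\end{proof}

\subsection{The largest particle}

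\begin{proof}[Proof of Theorem \ref{thm2}]
The case $\eta=0$ is immediate, so let $\eta\ge1$. By Theorem \ref{thm1} and Lemmas \ref{reversal} and \ref{martingale}, we must compute $\EE\prod_k\omega(H_{k-1,k},H_{kk})$. We use the Pieri rule for Hall--Littlewood polynomials of type $C$ (compare \cite{vDE}), in a form which can be derived directly.

\emph{Step 1: Pieri rules.} We work with Laurent polynomials in $x_1,\dots,x_\eta$. Let $\mathcal N$ be the span of the elements $(x_{i+1}-qx_i)g$, where $g$ is symmetric in $x_i$ and $x_{i+1}$. It is stable under multiplication by symmetric Laurent polynomials. It is killed by the symmetrisation $f\mapsto\sum_{w\in S_\eta}w\big(f\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}\big)$. This map sends the monomials with weakly decreasing exponents to non-zero multiples of the Hall--Littlewood polynomials \cite[Chapter III]{M2}. So these monomials are linearly independent modulo $\mathcal N$.

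Put $E^\pm(v)=\prod_j(1+vx_j^{\pm1})$, and multiply such a monomial by $E^+(v)$ or $E^-(v)$. Modulo $\mathcal N$, adjacent exponents $(k,k+1)$ can be replaced by $(k+1,k)$ at the cost of a factor $q$. Hence raising, or lowering, $r$ exponents in a block of $m$ equal ones has total weight $v^r\qbin mr$.

For a partition $\lambda$ with $\lambda_1\le\eta$ let $m_\lambda=\prod_jx_j^{\lambda'_j}$. The exponent $k$ occurs $\lambda_k-\lambda_{k+1}$ times in it, where $\lambda_0=\eta$. Define the skew $q$-Whittaker weights
\[
P_{\lambda/\mu}(v)=v^{|\lambda|-|\mu|}\prod_{k\ge1}\qbin{\lambda_k-\lambda_{k+1}}{\lambda_k-\mu_k},\qquad
Q_{\lambda/\mu}(v)=\frac{v^{|\lambda|-|\mu|}}{(q)_{\lambda_1-\mu_1}}\prod_{k\ge1}\qbin{\mu_k-\mu_{k+1}}{\lambda_{k+1}-\mu_{k+1}}
\]
if $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$, and let them be zero otherwise. Then modulo $\mathcal N$,
\begin{equation}\label{pieri}
\begin{aligned}
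E^+(v)m_\mu&\equiv\sum_\lambda\omega(\mu_1,\lambda_1)Q_{\lambda/\mu}(v)\,m_\lambda,\\
E^-(v)m_\lambda&\equiv\sum_\mu P_{\lambda/\mu}(v)\,m_\mu+(\text{terms in which $x_\eta$ has exponent $-1$}).
\end{aligned}
\end{equation}

\emph{Step 2: the law of $H$ on a path.} Compute the coefficient of $m_\lambda$ in $E^+(u)E^-(v)m_\mu$, applying the two factors in either order. If $E^-$ acts first, it lowers some number $r$ of zero exponents, and all of these must be raised again. This gives
\begin{multline*}
\sum_\nu\omega(\mu_1,\nu_1)Q_{\nu/\mu}(u)P_{\nu/\lambda}(v)\\
=\sum_\tau P_{\mu/\tau}(v)Q_{\lambda/\tau}(u)\sum_{r\ge0}\frac{(uv)^r}{(q)_r}\,\omega(\mu_1,\mu_1+r)\,\omega(\tau_1+r,\lambda_1+r).
\end{multline*}
By \eqref{vandermonde} the inner sum is $(uv;q)_\infty^{-1}\EE\,\omega(\mu_1,g)$. Here $g$ is the right side of \eqref{rule} with $(A,B,C)=(\mu_1,\lambda_1,\tau_1)$ and a $q$-geometric weight with parameter $uv$. The identity holds for all $\eta\ge\max(\lambda_1,\mu_1)$. The function $\omega(\mu_1,\cdot)$ vanishes above $\eta$ but not at $\eta$. By induction on $\eta$ we conclude that for every $k$,
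\[
(uv;q)_\infty\sum_{\nu:\,\nu_1=k}Q_{\nu/\mu}(u)P_{\nu/\lambda}(v)=\sum_\tau P_{\mu/\tau}(v)Q_{\lambda/\tau}(u)\,\PP(g=k).
\]
This is the first-row marginal of the $q$-RSK rule of \cite{MP}.

Consider sequences of partitions along a path which start and end at $\emptyset$. Give each ascent its weight $Q$ and each descent its weight $P$. For the initial path only the empty sequence has non-zero weight. Now add the cells $i\le j$ one at a time, using the last identity and $c=0$. We find that on the zigzag, the total weight of the sequences with prescribed first parts is $Z$ times the probability that $H$ takes those values.

\emph{Step 3: a constant term.} Let $\ell(f)=\int f\delta$, the integral being over the unit torus with normalised Haar measure, where
\[
\delta(x)=\prod_i(1-x_i^2)\prod_{i<j}\frac{(1-x_i/x_j)(1-x_ix_j)}{(1-qx_i/x_j)(1-qx_ix_j)}.
\]
The functional $\ell$ kills $\mathcal N$, since the integrand is then antisymmetric in $x_i$ and $x_{i+1}$. Similarly it kills $x_\eta^{-1}g$ whenever $g$ is invariant under $x_\eta\mapsto x_\eta^{-1}$. Moreover $\ell(m_\lambda)=1_{\{\lambda=\emptyset\}}$. This holds because $\delta$ is a power series in $x_1/x_2,\dots,x_{\eta-1}/x_\eta,x_\eta$ with constant term $1$, and $m_\lambda$ is a monomial in the same variables.

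Let $f=\prod_iE^+(v_i)E^-(v_i)$, and apply \eqref{pieri} to its factors in turn. The terms in $x_\eta^{-1}$ do not contribute to $\ell(f)$, since the product of the remaining factors is invariant under inversion. By Step 2,
\[
\ell(f)=Z\;\EE\prod_k\omega(H_{k-1,k},H_{kk}).
\]

Let $W$ be the group generated by permutations and inversions of the $x_j$. Macdonald's identity \cite{M1} for the root system $C_\eta$, with parameter $q$ on the short roots and $0$ on the long roots, reads $\sum_{w\in W}\delta(wx)^{-1}=(q)_\eta/(1-q)^\eta$. Write $\delta(x)=|\delta(x)|^2/\delta(x^{-1})$ and average over $W$. Weyl's integration formula then gives
\[
\ell(f)=\frac{(q)_\eta}{(1-q)^\eta|W|}\int f|\delta|^2=(q)_\eta\,\EE_{Sp(2\eta)}\Big[f\prod_{k<l}(1-qz_kz_l)^{-1}\Big],
\]
where $\{z_k\}=\{x_j^{\pm1}\}$. This proves the first equality of the theorem.

By the dual Cauchy and Littlewood identities \cite[Chapter I]{M2}, the integrand equals
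\[
\sum_{\nu,\mu}q^{|\mu|}s_{\nu/2\mu}(v)\,s_{\nu'}(z).
\]
The symplectic average of $s_{\nu'}$ is $1$ if $\nu=2\lambda$ with $\lambda_1\le\eta$, and $0$ otherwise (see \cite{BR}). The second equality follows.
\end{proof}

\subsection{An average of Fredholm determinants}

Let $\gamma_1,\gamma_2,\dots$ be independent Gaussian variables, where $\gamma_k$ has variance $q^k/(k(1-q^k))$ and mean $1_{\{k\text{ even}\}}\,q^{k/2}/(k(1-q^{k/2}))$. Define
\[
B_n(z)=\prod_{i=1}^n\frac{(v_i/z;q)_\infty}{(v_iz;q)_\infty}=\exp\sum_{k\ge1}\frac{d_k}{k}(z^k-z^{-k}),\qquad
\Gamma(z)=\exp\sum_{k\ge1}\gamma_k(z^k-z^{-k}).
\]
The random function $\Gamma$ does not depend on $n$ or on the rates. Fix $\epsilon_0>0$ with $qe^{2\epsilon_0}<1$, and put $\|\gamma\|=\sum_kke^{\epsilon_0k}|\gamma_k|$. This norm is almost surely finite, so it has a Gaussian tail by Fernique's theorem.

\begin{proposition}\label{gauss}
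Let $c=0$, and let $\hat\psi(m)$ be the Fourier coefficients of $\psi=B_n\Gamma$ on the unit circle. Put $\mathcal D_\eta=\det\big(1_{\{x=y\}}-\hat\psi(x+y)\big)_{x,y>\eta}$. Then, with an absolute constant $C$,
\[
\PP(Y_n^*+\chi\le\eta)=\EE\,\mathcal D_\eta,\qquad 0\le\mathcal D_\eta\le\exp\Big(C\sqrt{1+\rho_n+\|\gamma\|}\Big).
\]
\end{proposition}

\begin{proof}
On the circle $|\psi|=1$, so the Hankel matrix is a real symmetric contraction. It is also trace class. Hence $0\le\mathcal D_\eta\le\exp\sum_m|\hat\psi(m)|$. Split the sum at $|m|=1+\|\psi'\|_\infty$ and apply the Cauchy--Schwarz inequality to both parts. This bounds it by $C(1+\|\psi'\|_\infty)^{1/2}$, and $\|\psi'\|_\infty\le2\rho_n+2\|\gamma\|$.

For the identity we use the formula of Basor and Ehrhardt \cite{BE}. For real, exponentially decaying $t_k$, and $p_k=\sum_lz_l^k$, it states that
\begin{equation}\label{BE}
\EE_{Sp(2\eta)}\,e^{\sum_kt_kp_k}=e^{\sum_k(kt_k^2/2-t_{2k})}\det\big(1_{\{x=y\}}-\hat\psi_t(x+y)\big)_{x,y>\eta},
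\end{equation}
where $\psi_t(z)=\exp\sum_kt_k(z^{-k}-z^k)$. Haar measure is invariant under $z\mapsto-z$, so the integrand in Theorem \ref{thm2} may be replaced by
\[
\exp\sum_{k\ge1}\Big(-\frac{1-q^k}{k}d_kp_k+\frac{q^k}{2k}(p_k^2-p_{2k})\Big).
\]
This is the expectation of $e^{\sum t_kp_k}$ when the $t_k$ are independent Gaussians with variance $q^k/k$ and mean $-\big((1-q^k)d_k+1_{\{k\text{ even}\}}q^{k/2}\big)/k$. Exchange the two expectations and apply \eqref{BE}. Since $q<1$, the exponential factor in \eqref{BE} lies in $L^p$ for some $p>1$. Completing the square shows that it tilts the law of $(t_k)$ to that of $(-d_k/k-\gamma_k)$. Thus $\PP(Y_n^*+\chi\le\eta)$ is $\EE\mathcal D_\eta$ times a constant which does not depend on $\eta$. Letting $\eta\to\infty$, dominated convergence shows that the constant is $1$.
\end{proof}

\section{PushASEP with a wall at several times}\label{sec4}

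In this section $q=c=0$, the rates are distinct and $Y$ is stationary. Put
\[
p_t(x)=\oint_{|z|=1}e^{t(z+1/z-2)}z^{-x}\frac{dz}{2\pi iz},\qquad
I_r(t,x)=\oint_{|z|=r}B_n(z)e^{t(z+1/z-2)}z^{-x}\frac{dz}{2\pi iz}.
\]
Fredholm determinants are understood as series. We control them with a conjugation as in \cite{BFP}. Suppose that for $1\le k,l\le m$, and for $x,y$ bounded below,
\begin{equation}\label{bound}
|\mathcal K(k,x;l,y)|\le Ce^{-\delta(x+y)}+C1_{\{k<l\}}e^{-\delta|x-y|}.
\end{equation}
After multiplication by $e^{\delta(kx-ly)/2m}$ the kernel is $O(e^{-\delta(x+y)/4m})$. Hadamard's inequality then dominates the series.

\begin{proposition}\label{multitime}
Let $t_1<\dots<t_m$, let $\eta_1,\dots,\eta_m\in\ZZ_{\ge0}$ and let $r>\max_i1/v_i$. Then
\[
\PP(Y_n(t_k)\le\eta_k\text{ for all }k)=\det(1-\mathcal K)_{\ell^2(\{(k,x):\,x>\eta_k\})},
\]
where
\[
\mathcal K(k,x;l,y)=I_1(t_l-t_k,x+y)-1_{\{k<l\}}p_{t_l-t_k}(y-x)-1_{\{k\ge l\}}I_r(t_l-t_k,x+y).
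\]
\end{proposition}

\begin{proof}
We extend functions on $\ZZ_{\ge1}$ by zero. Let $\nabla_jf(u)=f(u)-v_j^{-1}f(u-1)$, and for $f=(f_1,\dots,f_n)$ define the signed measure
\[
\pi_f(y)=\prod_jv_j^{y_j}\,\det\big(\nabla_1\cdots\nabla_jf_i(y_j+j)\big)_{i,j=1}^n.
\]
Put $\phi_i(u)=v_i^{-u}-v_i^u$, $E_i=v_i+v_i^{-1}-2$ and $S_t(u,u')=p_t(u-u')-p_t(u+u')$. We take two facts from \cite[Propositions 8 and 10, Lemma 9]{F}, with the argument shifted by one. First, the invariant measure is proportional to $\pi_\phi$. Second, if the $f_i$ grow at most exponentially, then the dynamics maps $\pi_f$ in time $t$ to $e^{-t\sum_jE_j}\pi_{S_tf}$. As in \cite[Section 4.2]{F}, telescoping in $y_n,\dots,y_1$ gives
\begin{equation}\label{mass}
\sum_{y:\,y_n\le\eta}\pi_f(y)=\prod_jv_j^\eta\,\det(f_i(\eta+j))_{i,j=1}^n.
\end{equation}

The operator $\DD=\nabla_1\cdots\nabla_n$ is lower unitriangular. It multiplies generating functions by $d(z)=\prod_j(1-z/v_j)$. Let $\mathbf 1_k$ be the indicator of $\{u>\eta_k+n\}$. Restricting $\pi_f$ to $\{y_n\le\eta_k\}$ amounts to replacing $f$ by $\DD^{-1}(1-\mathbf 1_k)\DD f$. Indeed, this leaves $f(u)$ unchanged for $u\le\eta_k+n$, and it makes the last column vanish when $y_n>\eta_k$.

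Put $e_j(u)=v_j^u$, $A_i=\prod_{j\ne i}(1-v_i/v_j)^{-1}$ and $g_i=A_i\DD\phi_i$. Evaluating generating functions at the $v_j$ shows that $\langle e_j,g_i\rangle=1_{\{i=j\}}$, and that $\DD$ maps $\ell^2$ bijectively onto $\{e_1,\dots,e_n\}^\perp$. Also $S_t$ is bounded on $\ell^2$ and $S_t\phi_i=e^{tE_i}\phi_i$. So $\mathcal S_t=\DD S_t\DD^{-1}$ is a semigroup of bounded operators on $\ell^2$, with
\[
\mathcal S_tg_i=e^{tE_i}g_i,\qquad \mathcal S_t^*e_j=e^{tE_j}e_j.
\]
If $\DD f_i\in\ell^2$, then $f_i(u)=\sum_jA_j\langle e_j,\DD f_i\rangle v_j^{-u}+O(1)$. So as $\eta\to\infty$, \eqref{mass} tends to a fixed non-zero multiple of $\det\langle e_j,\DD f_i\rangle$. The probability we want is therefore
\[
\det\Big(e^{t_1E_i-t_mE_j}\big\langle e_j,(1-\mathbf 1_m)\mathcal S_{t_m-t_{m-1}}\cdots\mathcal S_{t_2-t_1}(1-\mathbf 1_1)g_i\big\rangle\Big)_{i,j=1}^n.
\]

For the moment cut off each $\mathbf 1_k$ at a finite level. Let $\mathcal W$ be the nilpotent block matrix with blocks $\mathcal W_{lk}=1_{\{k<l\}}\mathbf 1_l\mathcal S_{t_l-t_k}\mathbf 1_k$. Let $\mathcal G$ have columns $(e^{t_kE_i}\mathbf 1_kg_i)_k$ and let $\mathcal E$ have rows $(e^{-t_kE_j}\mathbf 1_ke_j)_k$. Expanding the product turns the determinant into
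\[
\det\big(1-\mathcal E(1+\mathcal W)^{-1}\mathcal G\big)=\det(1+\mathcal W-\mathcal G\mathcal E).
\]
It remains to compute the kernels. The operator $S_t$ is convolution by $p_t$ applied to the odd extension, and $d(z)/d(1/z)=z^{2n}B_n(z)$. Hence for $x,y\ge1$,
\[
\mathcal S_t(y+n,x+n)=p_t(y-x)-I_r(t,x+y).
\]
Further, $g_i(y+n)=-A_id(1/v_i)v_i^{y+n}$. Taking residues at $z=1/v_i$ gives
\[
\sum_ie^{tE_i}g_i(y+n)e_i(x+n)=I_1(t,x+y)-I_r(t,x+y).
\]
Thus $\mathcal G\mathcal E-\mathcal W$ is the transpose of $\mathcal K$. Moving the contours off the unit circle shows that $\mathcal K$ satisfies \eqref{bound}. So the cutoff can be removed on both sides.
\end{proof}

\section{Convergence to the Airy$_1$ process}\label{sec5}

We now assume the hypotheses of Theorem \ref{thm3}, and write $\rho=\rho_n$ and $\sigma=\sigma_n$. We have $d_1\ge\epsilon n$ and $d_k\le n(1-\epsilon)^k/(1-q)$, so $\sigma$ is of order $n^{1/3}$.

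\subsection{Asymptotics of the determinants}

Fix $A>0$, and let $z=e^{\zeta/\sigma}$ with $\zeta=A+i\theta$ and $|\theta|\le\pi\sigma$. Then
\[
\log\big(z^{-2\rho}B_n(z)\big)=\sum_{k\ge1}\frac{2d_k}{k}\Big(\sinh\frac{k\zeta}{\sigma}-\frac{k\zeta}{\sigma}\Big).
\]
For fixed $\zeta$ this is $\zeta^3/3+O(n\sigma^{-5})$. The real part of each term is largest at $\theta=0$. The first term falls short of its maximum by $2d_1\sinh(A/\sigma)(1-\cos(\theta/\sigma))$. Hence, for large $n$,
\begin{equation}\label{descent}
z^{-2\rho}B_n(z)\to e^{\zeta^3/3},\qquad |z^{-2\rho}B_n(z)|\le C_Ae^{-\epsilon_1A\theta^2},
\end{equation}
where $\epsilon_1>0$ depends only on $\epsilon$ and $q$.

\begin{proposition}\label{qzero}
Theorem \ref{thm3} holds when $q=c=0$.
\end{proposition}

\begin{proof}
For each $n$ the finite-dimensional distributions are continuous in the rates, so we may take the rates distinct. In Proposition \ref{multitime} set $t_k=\sigma^2s_k$, $x=\rho+\sigma\xi$, $y=\rho+\sigma\xi'$ and $u=s_l-s_k$.

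Take $r=5/\epsilon$. Then $|B_n|\le2^{-n}$ on $|z|=r$, so $|I_r|\le2^{-n}e^{C\sigma^2}r^{-x-y}$, which is negligible. In $I_1$ use the contour above. On it $\sigma^2(z+1/z-2)$ tends to $\zeta^2$ and is bounded by $2|\zeta|^2$ for large $n$. Choose $A$ with $\epsilon_1A>2(s_m-s_1)$. Then \eqref{descent} gives $|\sigma I_1|\le Ce^{-A(\xi+\xi')}$ and
\[
\sigma I_1\to\int_{A+i\mathbb R}e^{\zeta^3/3+u\zeta^2-\zeta(\xi+\xi')}\frac{d\zeta}{2\pi i}=\operatorname{Ai}(\xi+\xi'+u^2)\,e^{u(\xi+\xi')+2u^3/3}.
\]
For $u>0$, the contours $|z|=e^{\pm1/\sigma}$ give $\sigma p_{\sigma^2u}(y-x)\le Ce^{-|\xi-\xi'|}$, and this quantity converges to $(4\pi u)^{-1/2}e^{-(\xi-\xi')^2/4u}$. So $\sigma\mathcal K$ converges to the kernel of $\mathcal A_1$ given in \cite[Definition 2.3]{BF}. It satisfies \eqref{bound} in the variables $\xi,\xi'$, uniformly in $n$. The determinants therefore converge.
\end{proof}

We return to general $q$ and $c$. For $k\ge0$ and $\alpha\in(0,\infty)^k$, add $k$ particles above the system, with rates $v_{n+j}=e^{-\alpha_j/\sigma}$. The constants $\rho$ and $\sigma$ are still those of the first $n$ particles. Define $F_\alpha(r)=\det(1-\mathcal K_\alpha)_{L^2(r,\infty)}$, where for $0<A<\min_j\alpha_j$,
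\[
\mathcal K_\alpha(\xi,\xi')=\int_{A+i\mathbb R}e^{\zeta^3/3-\zeta(\xi+\xi')}\prod_{j=1}^k\frac{\alpha_j+\zeta}{\alpha_j-\zeta}\,\frac{d\zeta}{2\pi i}.
\]
Deformations of the GOE law of this form appear in \cite{LNR}. For $k=0$ we get $F_\emptyset(r)=F_{\rm GOE}(2r)$. By dominated convergence, $F_\alpha(r)$ is continuous in $(\alpha,r)$ and tends to $1$ as $r\to\infty$. For $k=1$ it tends to $F_\emptyset(r)$ as $\alpha\to\infty$.

\begin{proposition}\label{spiked}
For all $q$, $c$, $\alpha$ and $r$, we have $\PP(Y_{n+k}^*\le\rho+\sigma r)\to F_\alpha(r)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm1} and Lemma \ref{removec} we may take $c=0$. The shift $\chi$ is negligible, so we can use Proposition \ref{gauss} with $n+k$ particles. The event $\|\gamma\|>\sigma$ contributes at most
\[
\EE\big[e^{C\sqrt{n+\|\gamma\|}};\,\|\gamma\|>\sigma\big]\le C'e^{C\sqrt n-\sigma^2/C'}.
\]
This tends to zero, because $\sigma^2$ is of order $n^{2/3}$.

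On the event $\|\gamma\|\le\sigma$, compute $\hat\psi$ on the contour of \eqref{descent} with $A<\min_j\alpha_j$. There $|\Gamma|\le e^{2A\|\gamma\|/\sigma}\le e^{2A}$, and $\Gamma\to1$ for fixed $\zeta$ and $\gamma$. The ratio $B_{n+k}/B_n$ is uniformly bounded on the contour and converges to $\prod_j(\alpha_j+\zeta)/(\alpha_j-\zeta)$. So $\sigma\hat\psi(x+y)\to\mathcal K_\alpha(\xi,\xi')$ almost surely, with a deterministic bound $Ce^{-A(\xi+\xi')}$ on this event. By Hadamard's inequality the determinants are uniformly bounded on the event and converge to $F_\alpha(r)$. Bounded convergence completes the proof.
\end{proof}

\subsection{The added particles}

We recall two facts about Brownian last passage percolation. Let $W_1,\dots,W_k$ be independent Brownian motions of variance $2$ per unit time, and put
\[
\Lambda_j(u)=\max_{0=u_{j-1}\le\dots\le u_k=u}\;\sum_{i=j}^k\big(W_i(u_i)-W_i(u_{i-1})\big).
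\]
Note that $\Lambda_1\ge\dots\ge\Lambda_k$. Let $\mathbf W$ be a $k\times k$ Hermitian Brownian motion whose diagonal entries have variance $2$ per unit time.
\begin{enumerate}
\item[(B1)] If each $W_i$ is given a drift $\nu_i$, then $\Lambda_1$ has the law of the process $\lambda_{\max}(\mathbf W(u)+u\operatorname{diag}\nu)$. See \cite{BBO,FW}.
\item[(B2)] Let $z_1<\dots<z_k$. Take an independent uniform real Gelfand--Tsetlin pattern with top row $z$, and let $y_j$ be the largest entry of its $j$-th row. Then $X^y(u)=\max_j(y_j+\Lambda_j(u))$ has the law of the process $\lambda_{\max}(\mathbf W(u)+\operatorname{diag}z)$. See \cite{W,AOW}.
\end{enumerate}
For $s\ge0$ put
\[
h_n(s)=\frac{Y_n(-\sigma^2s)-\rho}{\sigma},\qquad \lambda_\alpha(s)=\lambda_{\max}(\mathbf W(s)-2s\operatorname{diag}\alpha),
\]
with $\mathbf W$ independent of $Y$.

\begin{lemma}\label{tests}
There is a sequence $T_n\to\infty$ such that for all $k\ge1$, $\alpha\in(0,\infty)^k$ and $r\in\mathbb R$,
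\begin{equation}\label{test}
\PP\Big(\sup_{0\le s\le T_n}\big(h_n(s)+\lambda_\alpha(s)\big)\le r\Big)\to F_\alpha(r).
\end{equation}
\end{lemma}

\begin{proof}
Run the system of $n+k$ particles in stationarity. Its first $n$ particles form the original stationary system. Give particle $n+j$ a right clock of rate $v_{n+j}$ and a left clock of rate $1/v_{n+j}$. A left jump is suppressed with probability $q^{b}$, where $b$ is the gap below the particle. Let $Z_j$ be the difference of the two counting processes. These walks are independent of the first $n$ particles. The process $Y_{n+j}-Z_j$ is non-decreasing, and it increases only when particle $n+j$ is pushed or has a jump suppressed.

Fix $T$ and let $t_0=-\sigma^2T$. The expected number of clock rings in $[t_0,0]$ is $O(n^{5/3})$. So outside an event of probability $O(n^{5/3}q^{\log^2n})$, no added particle is pushed or suppressed across a gap larger than $\log^2n$. For $t\in[t_0,0]$, consider the last increase of $Y_{n+j}-Z_j$ in $(t_0,t]$, if there is one. This shows that
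\[
0\le Y_{n+j}(t)-Z_j(t)-\max\Big\{Y_{n+j}(t_0)-Z_j(t_0),\ \sup_{t_0\le t'\le t}\big(Y_{n+j-1}(t')-Z_j(t')\big)\Big\}\le\log^2n.
\]
Let $\sigma\lambda^{(n)}(s)$ be the last passage value through $Z_1,\dots,Z_k$ from time $-\sigma^2s$ to time $0$. Put $X_n(t)=(Y_{n+k}(t)-\rho)/\sigma$ and $V_n=\sup_{s\le T}(h_n(s)+\lambda^{(n)}(s))$. Iterating the last display over $j$ gives
\[
V_n\le X_n(0)\le\max\big\{V_n,\;X_n(t_0)+\lambda^{(n)}(T)\big\}+k\sigma^{-1}\log^2n.
\]

After rescaling, $Z_j$ converges to a Brownian motion with variance $2$ and drift $-2\alpha_j$. By (B1), $\lambda^{(n)}$ converges in law to $\lambda_\alpha$, uniformly on $[0,T]$. It is independent of $h_n$. By Proposition \ref{spiked}, the distribution functions of $X_n(0)$ and $X_n(t_0)$ converge to $F_\alpha$. Also $\lambda_\alpha(T)\to-\infty$ as $T\to\infty$. Therefore
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\Big|\PP\Big(\sup_{s\le T}(h_n(s)+\lambda_\alpha(s))\le r\Big)-F_\alpha(r)\Big|=0.
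\]
A diagonal argument gives one sequence $T_n$ for all rational $\alpha$ and $r$. The left side of \eqref{test} is monotone in $\alpha$ and $r$ and the right side is continuous, so \eqref{test} holds in general.
\end{proof}

From now on we set $h_n(s)=-\infty$ for $s>T_n$.

\begin{lemma}\label{regular}
\begin{enumerate}
\item[(i)] The variables $\sup_{s\ge0}h_n(s)/(1+s)$ are tight from above.
\item[(ii)] For $s_0>0$, the difference $\sup_{|s-s_0|\le\delta}h_n(s)-h_n(s_0)$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{test} with $k=1$. Part (i) follows because $\inf_s\lambda_\alpha(s)/(1+s)$ is finite.

For (ii), let $V_{n,\delta}=\sup_{|s-s_0|\le\delta}h_n(s)$. By stationarity it has the law of $\sup_{[0,2\delta]}h_n$, which is at most $\sup(h_n+\lambda_\alpha)-\inf_{[0,2\delta]}\lambda_\alpha$. Thus $\lim_{\delta\to0}\liminf_n\PP(V_{n,\delta}\le r)\ge F_\alpha(r)$ for every $\alpha$. Letting $\alpha\to\infty$, we may replace $F_\alpha$ by $F_\emptyset$. On the other hand $h_n(s_0)\le V_{n,\delta}$ and $\PP(h_n(s_0)\le r)\to F_\emptyset(r)$. Hence $\PP(h_n(s_0)\le r<V_{n,\delta})$ tends to zero in the double limit, for each $r$. Since $h_n(s_0)$ is tight, a finite grid of values of $r$ gives (ii).
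\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We follow the idea of \cite{V}: signed combinations of the laws of the $\lambda_\alpha$ can imitate several narrow wedges. Let $h_n'$ be the process $h_n$ for $q=c=0$, with its own constants \eqref{constants} and its own cutoff. Primes below refer to this process. Lemmas \ref{tests} and \ref{regular} hold for both processes, with the same functions $F_\alpha$.

\emph{Step 1: prescribed starting points.} Fix $M>0$ and $k\ge1$. For $y_1\le\dots\le y_k$ put
\[
S_n(y)=\sup_{u>0}\big[uh_n(1/u)-Mu+X^y(u)\big],\qquad \Psi_n(y)=\PP(S_n(y)\le0)-\PP(S_n'(y)\le0).
\]
By time inversion, $u\lambda_\alpha(1/u)$ has the law of the process $\lambda_{\max}(\mathbf W(u)-2\operatorname{diag}\alpha)$. Now use (B2), and \eqref{test} with $r=M$. They show that for all $z_1<\dots<z_k<0$, the average of $\Psi_n(y)$ over patterns with top row $z$ tends to zero.

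Let $\varphi_1,\dots,\varphi_k$ be smooth probability densities supported on disjoint compact subintervals of $(-\infty,0)$, in increasing order. Give the set of all patterns the density $\det(\varphi_i^{(k-i)}(z_j))_{i,j=1}^k$ with respect to Lebesgue measure. By dominated convergence, the integral of $\Psi_n$ against this signed measure tends to zero.

To find the marginal of $y$, integrate out the other entries row by row, starting from the top. The result is $\det(I^{i-j}\varphi_i(y_j))_{i,j=1}^k$ on $y_1\le\dots\le y_k$, where $I\varphi(x)=\int_{-\infty}^x\varphi$ and negative powers are derivatives. The first row vanishes unless some $y_j$ lies in the support of $\varphi_1$. In that case $y_1$ lies to the left of the other supports, so the first column is $(\varphi_1(y_1),0,\dots,0)$. By induction the determinant is $\prod_j\varphi_j(y_j)$. So if the $y_j$ are independent with densities $\varphi_j$, then
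\begin{equation}\label{compare}
\PP(S_n(y)\le0)-\PP(S_n'(y)\le0)\to0.
\end{equation}

\emph{Step 2: a random matrix estimate.} For a $k\times k$ matrix, $\lambda_{\max}(\mathbf W(u))-2\sqrt{2ku}$ tends to zero in probability as $k\to\infty$, for each fixed $u$. We also need the uniform bound
\begin{equation}\label{edge}
\sup_{u>0}\frac{\big(\lambda_{\max}(\mathbf W(u))-2\sqrt{2ku}\big)^+}{1+u}\to0\quad\text{in probability}.
\end{equation}
By time inversion it suffices to treat $u\le1$. For such $u$ and fixed $\delta>0$, the upper tail bound of \cite{LR} gives $\PP(\lambda_{\max}(\mathbf W(u))>2\sqrt{2ku}+\delta)\le Ce^{-k^{1/4}/C}$, with $C$ depending only on $\delta$. Apply this on a grid of mesh $k^{-4}$. With probability tending to one, no entry of $\mathbf W$ moves by more than $k^{-3/2}$ within a grid interval. Then $\lambda_{\max}$ moves by at most $k^{-1/2}$, and \eqref{edge} follows.

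\emph{Step 3: narrow wedges.} Fix $0<s_1<\dots<s_m$ and $r_1,\dots,r_m\in\mathbb R$. Put
\[
u_i=1/s_i,\qquad k_i=\lfloor M^2u_i/2\rfloor,\qquad k=k_1,\qquad j_i=k-k_i+1,\qquad j_{m+1}=k+1.
\]
For large $M$ the numbers $-(M+r_i)u_i$ are negative and increasing in $i$. For $j_i\le j<j_{i+1}$, choose the support of $\varphi_j$ within $1/M$ of $-(M+r_i)u_i$. As $\Lambda_j$ decreases in $j$,
\[
X^y(u)=\max_{1\le i\le m}\big[\Lambda_{j_i}(u)-(M+r_i)u_i\big]+O(1/M).
\]
By (B1), $\Lambda_{j_i}$ has the law of the top eigenvalue process of a $k_i\times k_i$ Hermitian Brownian motion. Step 2 therefore gives
\begin{align*}
X^y(u)-Mu&\le\max_i\big[-r_iu_i-M(\sqrt u-\sqrt{u_i})^2\big]+o(1)(1+u)\qquad\text{for all }u>0,\\
X^y(u_i)-Mu_i&\ge-r_iu_i-o(1),
\end{align*}
where the terms $o(1)$ do not depend on $u$ or $n$ and tend to zero in probability as $M\to\infty$.

By Lemma \ref{regular}(i), $uh_n(1/u)\le C_n(1+u)$ with $C_n$ tight. So values of $u$ outside a fixed neighbourhood of $\{u_1,\dots,u_m\}$ do not contribute to $S_n(y)$ in the limit $M\to\infty$. Inside the neighbourhood we use Lemma \ref{regular}(ii). We conclude that
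\[
S_n(y)-S_n^\circ\to0,\qquad\text{where }S_n^\circ=\max_iu_i\big(h_n(s_i)-r_i\big),
\]
in probability as $n\to\infty$ and then $M\to\infty$. The same holds for $h_n'$, whose finite-dimensional limits are given by Proposition \ref{qzero}. By \eqref{compare}, for every $\delta>0$,
\[
\limsup_n\PP(S_n^\circ\le-\delta)\le\PP\big(\mathcal A_1(-s_i)\le r_i\text{ for all }i\big)\le\liminf_n\PP(S_n^\circ\le\delta).
\]
The $r_i$ are arbitrary and the middle term is continuous in them. Hence $(h_n(s_i))_{i=1}^m$ converges in law to $(\mathcal A_1(-s_i))_{i=1}^m$. Stationarity extends this to arbitrary finite sets of times. The statement about $G_{1n}$ follows from Theorem \ref{thm1}. \qed

\end{document}
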